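\documentclass[preprint,12pt]{elsarticle}
\usepackage{amssymb,amsmath,amsthm,mathtools,hyperref}
\swapnumbers
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conjec}[thm]{Conjecture}
\newtheorem{result}[thm]{Result}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\begin{document}
\begin{frontmatter}
\title{Non-rigidity of wiedersehen spacetimes and applications to asymptotically anti-de Sitter spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Riemannian manifold in which the geodesics leaving any point first meet again in a single point is a round sphere. Recent work proves Lorentzian versions of this rigidity, for light rays and conformal classes, in stationary spacetimes. We show that rigidity fails without stationarity, in every dimension $n+1\geq 3$. We construct analytic deformations of the Einstein universe $\R\times S^n$ which are nowhere conformally flat and in which every light cone refocuses at the same point as before. They can be chosen to agree with the Einstein universe to any prescribed order along the conformal boundary of anti-de Sitter, Minkowski or de Sitter space. In particular, the antipodal refocusing of light rays at infinity does not characterize anti-de Sitter space up to conformal change, which settles the general case of a rigidity problem of Paternain and Woolgar. We start by constructing Lorentzian surfaces whose timelike geodesics refocus. We then use the Gauss lemma to show that the refocusing time is constant and that the product of such a surface with a sphere closes up smoothly. We end with two conjectures and an explicit family of examples.
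\end{abstract}
\end{frontmatter}

\section{Introduction}

In what follows $n\geq 2$, and analytic means real-analytic. A \textit{light ray} is a maximal future-directed null-geodesic, regarded up to parametrization. Light rays depend only on the conformal class of the metric. For an analytic function $f$ we write $T=O(f^m)$ if the tensor $T$ is $f^m$ times an analytic tensor.

\begin{defin}[wiedersehen manifold]
A compact connected Riemannian manifold is a \textit{wiedersehen manifold} if the cut locus of each of its points is a single point.
\end{defin}

\begin{defin}[wiedersehen spacetime]
A globally hyperbolic spacetime is a \textit{wiedersehen spacetime} if for each point $p$ there is a point $\psi(p)\neq p$ in the future of $p$ such that all light rays leaving $p$ pass through $\psi(p)$ and no two of them meet earlier. We call $\psi$ the \textit{refocusing map}.
\end{defin}

\begin{defin}[Einstein universe]
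The \textit{Einstein universe} is $\R\times S^n$ with the metric $g_E=-dt^2+g_{S^n}$. It is conformally flat, and it is a wiedersehen spacetime with refocusing map $\psi(t,x)=(t+\pi,-x)$. From now on $\psi$ denotes this map. We write points of $S^n\subset\R\times\R^n$ as $x=(x_0,x')$.
\end{defin}

\begin{defin}[model spacetimes]
For $b\in\{0,1,2\}$ let $\Omega_b=x_0+b\cos t$, and let $U_b$ be the component of $\{\Omega_b>0\}\subset\R\times S^n$ containing the point $t=0$, $x_0=1$. The metric $\Omega_b^{-2}g_E$ on $U_b$ has constant curvature $b^2-1$. It is \textit{anti-de Sitter space} for $b=0$, \textit{Minkowski space} for $b=1$ and \textit{de Sitter space} for $b=2$. We call $\partial U_b$ its \textit{conformal boundary}.
\end{defin}

In a wiedersehen spacetime every flash of light reassembles into a perfect image of its source. Likewise, in each model spacetime all light entering from a point $p$ of the conformal boundary leaves at $\psi(p)$. We are concerned with whether these properties force conformal flatness. The first question is the Lorentzian analogue of Blaschke's wiedersehen conjecture. The second asks whether an observer at infinity can recognize empty space from the arrival of light. For anti-de Sitter space it is the problem studied by Paternain and Woolgar \cite{PW}.

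Our approach shares two observations with Bauermeister's paper \cite{Bau}. Refocusing of geodesics can be converted into refocusing of light rays by passing to a product spacetime. And the Gauss lemma prevents the arrival time from varying along a smooth family of refocusing geodesics \cite[Lemmas 5.3 and A.4]{Bau}. We exchange the roles of space and time, and take the product of a Lorentzian surface $\Sigma$, whose timelike geodesics refocus, with a round sphere $S^{n-1}$. Constancy of the arrival time is then used twice. It makes the two factors refocus simultaneously, and it shows that the product has no cone singularity where the spheres collapse.

\section{Main Results}
We collect here what will be proved.

\begin{result}[Theorem \ref{thm:main}]
For every $n\geq2$, $m\geq1$ and $b\in\{0,1,2\}$ there is an analytic family of analytic metrics $g_\eps$ on $\R\times S^n$, with $g_0=g_E$, such that for small $\eps\neq0$ the metric $g_\eps$ is wiedersehen with refocusing map $\psi$, is not conformally flat on any open set, and satisfies $g_\eps-g_E=O(\Omega_b^m)$.
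\end{result}

\begin{result}[Corollary \ref{cor:infinity}]
In every dimension $n+1\geq3$ there are spacetimes which are asymptotic to anti-de Sitter space to any prescribed order, in which all light rays from each point $p$ of the conformal boundary refocus at the antipodal point $\psi(p)$, and which are not conformally flat. The same holds for Minkowski space and de Sitter space.
\end{result}

\begin{result}[Corollary \ref{cor:zollfrei}]
In every dimension $n+1\geq3$, compactified Minkowski space has analytic Zollfrei deformations which are not conformally flat.
\end{result}

\begin{result}[Theorem \ref{thm:explicit}]
Every positive $\pi$-periodic smooth function of mean $1$ determines, by an explicit formula, a smooth metric on $\R\times S^n$ in which all light rays from each point $p$ pass through $\psi(p)$. These metrics are not all conformally flat.
\end{result}

The last result gives no control of the fall-off at infinity, but it needs only calculus. It is proved independently in the appendix.

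\section{Related results about wiedersehen manifolds and refocusing spacetimes}

We begin with the rigidity theorems. Blaschke's conjecture was proved by Green \cite{Green} for surfaces, and by Berger, Kazdan, Weinstein and Yang in general; see \cite[Appendices D and E]{Besse} and \cite{Yang}.

\begin{thm}[Green, Berger, Kazdan, Weinstein, Yang]
Every wiedersehen manifold is isometric to a round sphere.
\end{thm}

Bangert \cite{Bangert} proved a version with boundary, which characterizes the hemisphere. These theorems concern product spacetimes. Paternain and Woolgar \cite[Theorem 4.4]{PW} prove rigidity for stationary spacetimes with the conformal boundary of anti-de Sitter space, by reducing to magnetic geodesics on a manifold with round, totally geodesic boundary. Conformally stationary spacetimes with spacelike conformal boundary are treated in \cite{dS}. We know of no earlier example of a wiedersehen spacetime that is not conformally flat.

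There is flexibility at the linear level. Guillemin \cite{Guillemin} calls a compact Lorentzian manifold \textit{Zollfrei} if its light rays are closed and form a circle fibration of the space of null directions. He studies the deformations of compactified Minkowski space $(\R\times S^n)/\psi$ for $n=2$. Their infinitesimal versions are governed by an X-ray transform along light rays, and this transform has a large kernel.

\begin{example}
Along a light ray of $g_E$ the function $x_0$ is a linear combination of $\cos t$ and $\sin t$. Hence $x_0^N\cos((N+2)t)$ integrates to zero over every light ray segment of duration $\pi$. This element of the kernel is necessarily time-dependent, and it vanishes to order $N$ on $\partial U_0$. It is the model for our nonlinear construction.
\end{example}

The closest nonlinear result is due to Mounoud and Suhr \cite{MS}. They construct Lorentzian M\"obius strips of non-constant curvature, with a Killing field, whose spacelike geodesics are all closed. After a change of sign, the timelike geodesics of their universal covers refocus. To obtain a spacetime we need such a surface to be regular along its entire conformal boundary, and to obtain fall-off we need it to be standard to high order along a given geodesic.

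We produce these surfaces by regluing a neighborhood of a family of lines in $\C P^2$. This method goes back to Penrose \cite{Penrose} and Hitchin \cite{Hitchin}. LeBrun and Mason \cite{LM} applied a version of it to Zoll surfaces, and the way a metric is encoded by a two-form with a pole along a conic appears in \cite{LM} and \cite{BDE}. We prove directly everything we need from this theory. We will use the following two classical facts.

\begin{thm}[Lie, Liouville, Tresse; see \cite{BDE}]\label{thm:Tresse}
Let $F$ be a polynomial of degree at most $3$ in $\dot\kappa$ with coefficients analytic in $(t,\kappa)$. The graphs of the solutions of $\ddot\kappa=F(t,\kappa,\dot\kappa)$ are locally straight lines in suitable analytic coordinates on the $(t,\kappa)$-plane if and only if two universal differential polynomials in the coefficients vanish. Such coordinates are unique up to projective transformations.
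\end{thm}

\begin{rem}\label{rem:product}
If the product of a Lorentzian surface with the unit sphere $S^{n-1}$ is conformally flat, then the curvature $\mathcal K$ of the surface is locally constant. Indeed, for $n\geq3$ the Weyl tensor of the product vanishes exactly where $\mathcal K=-1$, and for $n=2$ its Cotton tensor vanishes exactly where $d\mathcal K=0$.
\end{rem}

\section{Deformed Lines}

Fix $m\geq1$ and $b\in\{0,1,2\}$, and let $N=m+3$. The real parameter $\eps$ is always assumed to be sufficiently small. For $K=(K_0,K_1,K_2)\in\C^3$ put $K_\pm=K_1\pm iK_2$ and
\[
q(K)=K_0^2-(K_1-bK_0)^2-K_2^2,\qquad
H(K)=K_0^{1-N}\,\frac{K_+^{N+2}+K_-^{N+2}}{K_+K_-}.
\]
The vector field $W=\nabla q\times\nabla H$ is holomorphic where $K_0K_+K_-\neq0$. It has real coefficients, is homogeneous of degree $1$, is divergence-free and annihilates $q$. Its local flow $\Phi_\eps$ therefore satisfies
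\begin{equation}\label{eq:Phi}
q\circ\Phi_\eps=q,\qquad \det d\Phi_\eps=1,\qquad d\Phi_\eps(K)K=\Phi_\eps(K).
\end{equation}
Let $e(t)=(\cos t,\sin t)$. We parametrize the lines of the plane $K_0=1$ by
\[
\ell(t,\kappa,\sigma)=\bigl(1,\ \kappa e(t)+\sigma e'(t)\bigr),\qquad (t,\kappa)\in\R\times[-5,5],\quad \sigma\in\C .
\]
Here $(t,\kappa)$ labels the line and $\sigma$ moves along it. At the point $\ell$ we have $K_\pm=(\kappa\pm i\sigma)e^{\pm it}$, so $W$ is holomorphic near the compact set of values that $\ell$ takes for $|\sigma|=6$.

\begin{lem}\label{lem:RH}
There is a $\C^3$-valued map $k(t,\kappa,\sigma)$, defined for $|\sigma|<6$ and analytic in all variables and in $\eps$, with the following properties.
\begin{enumerate}
\item[(a)] The map $k-\ell$ is holomorphic in $\sigma$, is divisible by $\sigma^2$, and vanishes for $\eps=0$. Moreover $k$ is real for real $\sigma$, and $k(t+\pi,-\kappa,-\sigma)=k(t,\kappa,\sigma)$.
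\item[(b)] The functions
\[
Q=q(k),\quad A=\det(k,k_t,k_\sigma),\quad B=\det(k,k_\kappa,k_\sigma),\quad C=\det(k,k_t,k_\kappa)
\]
are polynomials in $\sigma$ of degrees at most $2,1,1,3$ respectively.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\B$ be the Sobolev space of $\C^3$-valued functions on the circle $|\sigma|=6$ with two square-integrable derivatives. Its elements are of class $C^1$, and composition with a holomorphic map is holomorphic on the open subset of $\B$ where it is defined. Let $P$ be the projection which keeps the powers $\sigma^j$ with $j\geq2$ in the Fourier series, and let $\B_+=P\B$. Consider the equation
\begin{equation}\label{eq:RH}
T(f)\coloneqq P\bigl[\Phi_\eps(\ell+f)\bigr]=0,\qquad f\in\B_+ .
\end{equation}
For $\eps=0$ the map $T$ is the identity, because $P\ell=0$. The parameters range over a compact set modulo $t\mapsto t+2\pi$. So for small $\eps$ the derivative of $T$ is within $\frac12$ of the identity on a fixed ball about $0$. By the implicit function theorem, \eqref{eq:RH} has a unique solution $f$ in this ball, and $f$ is analytic in $(t,\kappa,\eps)$. Put $k=\ell+f$. The equation is invariant under complex conjugation and under $(t,\kappa,\sigma)\mapsto(t+\pi,-\kappa,-\sigma)$, so uniqueness gives (a).

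By \eqref{eq:RH}, the function $\tilde k=\Phi_\eps(k)$ extends holomorphically to $|\sigma|>6$ with at most a simple pole at infinity. The same holds for $\tilde k_t$ and $\tilde k_\kappa$. By \eqref{eq:Phi}, the values of $Q,A,B,C$ on the circle do not change if $k$ is replaced by $\tilde k$. Hence these four functions extend to entire functions of $\sigma$. Clearly $Q$ grows at most quadratically and $C$ at most cubically. Since $\tilde k-\sigma\tilde k_\sigma$ and $\tilde k_\sigma$ are bounded at infinity, $A=\det(\tilde k-\sigma\tilde k_\sigma,\tilde k_t,\tilde k_\sigma)$ grows at most linearly, and so does $B$. Liouville's theorem gives (b).
\end{proof}

We mark the values at $\eps=0$ by a superscript $0$. With $z=\kappa-b\cos t$ they are
\begin{equation}\label{eq:standard}
Q^0=1-z^2-(\sigma+b\sin t)^2,\qquad A^0=-\sigma,\qquad B^0=1,\qquad C^0=-\kappa .
\end{equation}
The function $H$ was chosen so that the deformation is almost invisible on the lines through the origin.

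\begin{lem}\label{lem:contact}
We have $Q-Q^0=O(\kappa^{m+1})$, $A-A^0=O(\kappa^m)$ and $B-B^0=O(\kappa^m)$. Furthermore, $k(t,0,\sigma)=\Phi_{-\eps}(1,\sigma e'(t))$ for $0<|\sigma|<6$.
\end{lem}

\begin{proof}
For this proof let $\kappa$ be complex, with $0<|\sigma|\leq7$ and $|\kappa|\leq|\sigma|/2$. At the point $\ell$ we then have $|\sigma|/2\leq|K_\pm|\leq3|\sigma|/2$. On the set
\[
\bigl\{|K_0-1|\leq\tfrac12,\ \ |\sigma|/4\leq|K_\pm|\leq2|\sigma|\bigr\}
\]
we have $|W|\leq c_1|\sigma|^{N-1}$, with $c_1$ independent of $\sigma$. As $N\geq2$, the flow line starting at $\ell$ stays in this set for a time that is independent of $\sigma$. So $u=\Phi_{-\eps}(\ell)-\ell$ is holomorphic in $(\kappa,\sigma)$ and $|u|\leq c_1|\eps||\sigma|^{N-1}$.

Expand $u=\sum_j u_j(t,\sigma)\kappa^j$. Cauchy's estimate gives $|u_j|\leq 2^jc_1|\eps||\sigma|^{N-1-j}$. For $j\leq m=N-3$ the coefficient $u_j$ therefore extends holomorphically to $\sigma=0$ and is divisible by $\sigma^2$. Thus $f^*=\sum_{j\leq m}u_j\kappa^j$ is a small element of $\B_+$.

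Now let $\kappa\in[-1,1]$. The norm of $u-f^*$ in $\B$ is bounded by a multiple of $|\kappa|^{m+1}$. Since $\Phi_\eps(\ell+u)=\ell$, the same bound holds for $T(f^*)$. The estimate on the derivative of $T$ gives $\|f-f^*\|\leq2\|T(f^*)\|$. In particular $f=u$ for $\kappa=0$, which is the last claim. It also follows that $\|\tilde k-\ell\|$ is bounded by a multiple of $|\kappa|^{m+1}$, so $\tilde k-\ell=O(\kappa^{m+1})$ by analyticity. Computing $Q,A,B$ from $\tilde k$ gives the remaining claims.
\end{proof}

From now on $\sigma$ is real. On the solid cylinder $Z=\{(t,\kappa,\sigma)\mid\kappa^2+\sigma^2\leq25\}$ define
\[
\Xi=(k_1/k_0,\ k_2/k_0):Z\to\R^2 .
\]
Let $c=(b,0)$ and $\D=\{\xi\in\R^2\mid|\xi-c|<1\}$. The definitions give
\begin{equation}\label{eq:Xi}
\begin{gathered}
Q=k_0^2\,(1-|\Xi-c|^2),\\
k_0^3\,d\Xi_1\wedge d\Xi_2=A\,dt\wedge d\sigma+B\,d\kappa\wedge d\sigma+C\,dt\wedge d\kappa .
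\end{gathered}
\end{equation}
By \eqref{eq:standard}, the set $\{Q\geq0\}$ lies in the interior of $Z$.

\begin{lem}\label{lem:curves}
For $|\xi|\leq4$ the level set $\Xi^{-1}(\xi)$ is a curve $t\mapsto(t,\kappa_\xi(t),\sigma_\xi(t))$, $t\in\R$. The function $\kappa_\xi(t)$ is analytic in $(t,\xi)$ and tends to $\xi\cdot e(t)$ in the $C^\infty$ topology as $\eps\to0$. Moreover:
\begin{enumerate}
\item[(a)] $\dot\kappa_\xi=-A/B$, $\ \kappa_\xi(t+\pi)=-\kappa_\xi(t)$, and $\kappa_0\equiv0$.
\item[(b)] For $\xi\neq\xi'$ the function $\kappa_\xi-\kappa_{\xi'}$ has exactly one zero in each half-open interval of length $\pi$.
\end{enumerate}
\end{lem}

\begin{proof}
For fixed $t$ the map $(\kappa,\sigma)\mapsto\Xi$ is $C^\infty$-close to a rotation of the disc of radius $5$. So it is an embedding whose image contains the disc of radius $4$. This gives the first assertions. The kernel of the two-form in \eqref{eq:Xi} is spanned by $B\partial_t-A\partial_\kappa+C\partial_\sigma$, whence $\dot\kappa_\xi=-A/B$. The rest of (a) follows from Lemma \ref{lem:RH}(a). For (b), integrate $\partial_\xi\kappa_\xi$ along the segment from $\xi'$ to $\xi$. This shows that $(\kappa_\xi-\kappa_{\xi'})/|\xi-\xi'|$ is $C^1$-close to $\nu\cdot e(t)$ for a unit vector $\nu$, uniformly in $\xi$ and $\xi'$. It also changes sign under $t\mapsto t+\pi$. So it has exactly one zero modulo $\pi$.
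\end{proof}

\section{Refocusing Surfaces}

Write $Q=Q_0+2Q_1\sigma+Q_2\sigma^2$, $A=A_0+A_1\sigma$ and $B=B_0+B_1\sigma$. On the band $\R\times[-5,5]$ define the one-forms $\alpha_j=A_j\,dt+B_j\,d\kappa$ for $j=0,1$, and
\[
D=Q_1^2-Q_0Q_2,\qquad S=Q_0\,\alpha_1^2-2Q_1\,\alpha_0\alpha_1+Q_2\,\alpha_0^2 .
\]
By \eqref{eq:standard} and Lemma \ref{lem:contact},
\begin{equation}\label{eq:DS}
\begin{aligned}
D^0&=1-z^2, & D-D^0&=O(\kappa^{m+1}),\\
S^0&=D^0dt^2-dz^2,\qquad & S-S^0&=O(\kappa^m).
\end{aligned}
\end{equation}
In particular $0$ is a regular value of $D$. The function $\delta=A_0B_1-A_1B_0$ is close to $1$, so $\alpha_0,\alpha_1$ form a coframe. In this coframe $\det S=-D$. Also $Q_2$ is close to $-1$.

\begin{defin}[the surface $\Sigma$]
Let $\Sigma=\{D>0\}$, with the Lorentzian metric $g=-S/D^2$. For $\eps=0$ this is two-dimensional anti-de Sitter space.
\end{defin}

Under $(t,\kappa)\mapsto(t+\pi,-\kappa)$, Lemma \ref{lem:RH}(a) shows that $Q_0,Q_2,\alpha_1$ are invariant and that $Q_1,\alpha_0$ change sign. Hence this map preserves $D$, $S$ and $g$.

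For the vector $v=B\partial_t-A\partial_\kappa$, which depends on $\sigma$, we have $\alpha_0(v)=\sigma\delta$ and $\alpha_1(v)=-\delta$. Therefore
\begin{equation}\label{eq:Svv}
S(v,v)=\delta^2Q,\qquad
S(v,\cdot)=\delta\bigl[(Q_1\alpha_0-Q_0\alpha_1)+\sigma(Q_2\alpha_0-Q_1\alpha_1)\bigr].
\end{equation}

\begin{prop}\label{prop:geodesics}
The maximal timelike geodesics of $(\Sigma,g)$ are the graphs of the functions $\kappa_\xi$ with $\xi\in\D$.
\end{prop}

\begin{proof}
The set $\{Q>0\}=\Xi^{-1}(\D)$ lies over $\Sigma$. The map $\sigma\mapsto[v]$ is the restriction of a projective isomorphism. So by \eqref{eq:Svv} the unit vector $\hat v=Dv/(\delta\sqrt Q)$ identifies $\{Q>0\}$ with the bundle of future-pointing unit timelike vectors of $\Sigma$. Up to sign, the canonical one-form of this bundle is
\[
\theta=-g(\hat v,\cdot)=Q^{-1/2}(\beta_0+\sigma\beta_1),\qquad
\beta_0=\frac{Q_1\alpha_0-Q_0\alpha_1}{D},\quad \beta_1=\frac{Q_2\alpha_0-Q_1\alpha_1}{D}.
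\]
The kernel of $d\theta$ is the direction of the geodesic flow. We compute
\[
\partial_\sigma\theta=Q^{-3/2}\bigl[(Q_0\beta_1-Q_1\beta_0)+\sigma(Q_1\beta_1-Q_2\beta_0)\bigr]=-Q^{-3/2}(\alpha_0+\sigma\alpha_1).
\]
On the other hand, \eqref{eq:Xi} shows that
\[
\eta\coloneqq\frac{d\Xi_1\wedge d\Xi_2}{(1-|\Xi-c|^2)^{3/2}}=Q^{-3/2}\bigl[(\alpha_0+\sigma\alpha_1)\wedge d\sigma+C\,dt\wedge d\kappa\bigr].
\]
Hence $d\theta-\eta=\chi\,dt\wedge d\kappa$, where $Q^{3/2}\chi$ is a polynomial in $\sigma$. Both $d\theta$ and $\eta$ are closed, so $\chi$ does not depend on $\sigma$. Since $D>0$, the zeros of $Q$ are simple and $Q^{3/2}$ is not a polynomial. Thus $\chi=0$ and $d\theta=\eta$. The orbits of the geodesic flow are therefore the level curves of $\Xi$.
\end{proof}

\begin{prop}\label{prop:curvature}
If $\eps\neq0$, then the curvature of $g$ is not constant on any open set.
\end{prop}

\begin{proof}
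Use $\dot\kappa=-A/B$ as a coordinate in place of $\sigma$. The level curves of $\Xi$ in the interior of $Z$ then solve an analytic equation $\ddot\kappa=F(t,\kappa,\dot\kappa)$. On the open set $\{Q>0\}$ this is the equation of the unparametrized geodesics of $g$. So $F$ is a polynomial of degree at most $3$ in $\dot\kappa$ there, and by analyticity everywhere.

Suppose that $g$ has constant curvature on an open set. There its geodesics are locally straight lines in suitable coordinates. By Theorem \ref{thm:Tresse} and analyticity, straightening coordinates exist near every point of the open band. We continue them along the segment $[0,\pi]\times\{0\}$, and obtain a local diffeomorphism from a neighborhood of this segment to $\R P^2$ which sends the graph of $\kappa_\xi$ into a line for all small $\xi$. Call this line $G(\xi)$. Then $G$ is an analytic local diffeomorphism from a neighborhood of $0\in\R^2$ to the dual plane. In a suitable affine chart, $G(0)=0$ and $dG(0)$ is the identity.

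The graphs passing through $(t,0)$ are those with $\xi=\Xi(t,0,\sigma)$ for some $\sigma$. So $G$ maps the curve $\sigma\mapsto\Xi(t,0,\sigma)$ into a line, for each $t\in[0,\pi]$. By Lemma \ref{lem:contact} this curve is $\sigma\mapsto\varphi_{-\eps}(\sigma e'(t))$, where $\varphi$ is the flow of the vector field
\[
X(\xi)=(W_1,W_2)-W_0\,\xi,\qquad\text{with $W$ evaluated at }(1,\xi).
\]
Since $|X(\xi)|\leq c_2|\xi|^{N-1}$, the curve is tangent to $e'(t)$ at $0$. We conclude that
\begin{equation}\label{eq:wedge}
\xi\wedge G(\varphi_{-\eps}(\xi))=0\qquad\text{for all small }\xi\neq0 .
\end{equation}

Put $d=N-1$ if $b\neq1$. If $b=1$, then $\partial q/\partial K_0$ vanishes at $(1,0,0)$ and $X$ vanishes to order $N$; in this case put $d=N$. In both cases $X$ is the sum of a homogeneous field $X_d$ of degree $d$ and of terms of higher order. Euler's identities for $q$ and $H$ give, at the point $(1,\xi)$,
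\[
\xi\wedge X=\Bigl(\frac{\partial q}{\partial K_0}+2(N-1)q\Bigr)H .
\]
So $\xi\wedge X_d$ equals $2N(1-b^2)H$ if $b\neq1$, and $(4N-2)\xi_1H$ if $b=1$. In polar coordinates $H(1,\xi)=2|\xi|^N\cos((N+2)\vartheta)$. In either case $\xi\wedge X_d$ contains an angular frequency larger than its degree, and is not a polynomial.

However, $G(\varphi_{-\eps}(\xi))=G(\xi)-\eps X_d(\xi)$ up to an error bounded by a multiple of $|\xi|^{d+1}$. Comparing the terms of degree $d+1$ in \eqref{eq:wedge} gives $\eps\,\xi\wedge X_d=\xi\wedge G_d$, where $G_d$ is the Taylor term of $G$ of degree $d$. The right side is a polynomial, which is a contradiction.
\end{proof}

We now come to the step that uses the Gauss lemma, as in \cite{Bau}.

\begin{lem}\label{lem:time}
There is a constant $\tau$ such that, for all $\xi\in\D$ and $t_0\in\R$, the graph of $\kappa_\xi$ over $[t_0,t_0+\pi]$ has proper time $\tau$.
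\end{lem}

\begin{proof}
The isometry $(t,\kappa)\mapsto(t+\pi,-\kappa)$ preserves each graph, so the proper time in question depends only on $\xi$. The timelike geodesics leaving a point $(t_0,\kappa)$ form a connected smooth family, and they all arrive at $(t_0+\pi,-\kappa)$. By the Gauss lemma their proper time has derivative zero along this family. Finally, any two of the graphs have a common point by Lemma \ref{lem:curves}(b).
\end{proof}

The constant $\tau$ also controls the geometry at the boundary of $\Sigma$.

\begin{prop}\label{prop:boundary}
We have $\tau=\pi$ and $S+\frac14dD^2=D\,h$, where $dD^2=(dD)^2$ and $h$ is a symmetric tensor on the band which is analytic in $(t,\kappa,\eps)$. Moreover $h-h^0=O(\kappa^m)$, where $h^0=dt^2-dz^2$.
\end{prop}

\begin{proof}
Let $V=\partial_t+\dot\kappa_\xi\partial_\kappa=v/B$ be the tangent vector of the graph of $\kappa_\xi$, and put $\Delta(t,\xi)=D(t,\kappa_\xi(t))$. By \eqref{eq:Xi} and \eqref{eq:Svv},
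\begin{equation}\label{eq:SVV}
S(V,V)=\lambda(t,\xi)\,(1-|\xi-c|^2)
\end{equation}
with $\lambda$ smooth and positive. For $\xi\in\overline\D$ the quadratic polynomial $Q$ takes a non-negative value at $\sigma_\xi(t)$, and $Q_2<0$. Hence $\Delta\geq0$, with strict inequality for $\xi\in\D$. Also $\Delta$ is $C^2$-close to $1-((\xi-c)\cdot e(t))^2$. It follows that for $\xi\in\partial\D$ the function $\Delta(\cdot,\xi)$ has at most one zero modulo $\pi$, and that such a zero is a non-degenerate minimum.

Let $p=(t_0,\kappa)$ be a point with $D(p)=0$. There $Q$ has a double root, so $p$ lies on the graph of $\kappa_{\xi_0}$ for some $\xi_0\in\partial\D$. At $p$ the form $S$ is negative semidefinite of rank one, and its kernel is spanned by $V$. Since $\Delta(\cdot,\xi_0)$ has a minimum at $t_0$, we also have $dD(V)=0$. Therefore $S=-\frac14\gamma\,dD^2$ along $\{D=0\}$ for a smooth positive function $\gamma$. After extending $\gamma$ smoothly, we can write
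\begin{equation}\label{eq:gamma}
S=-\tfrac14\gamma\,dD^2+D\,\tilde h
\end{equation}
with $\tilde h$ smooth.

We claim that $\tau=\pi\sqrt{\gamma(p)}$. For $t\in J=[t_0-\frac\pi2,t_0+\frac\pi2]$ and $\xi$ near $\xi_0$ write
\[
\Delta(t,\xi)=\mu(\xi)+(t-t_\xi)^2\rho(t,\xi),
\]
where $t_\xi$ is the minimum point and $\rho$ is continuous and positive. Let $\rho_0=\rho(t_0,\xi_0)$. Along the graph of $\kappa_{\xi_0}$ we have $S(V,V)=0$. Insert this in \eqref{eq:gamma}, divide by $(t-t_0)^2$ and let $t\to t_0$. The result is $\tilde h(V,V)=\gamma(p)\rho_0$ at $p$.

Now let $\xi\to\xi_0$ inside $\D$, so that $\mu=\mu(\xi)\to0^+$. At $t=t_\xi$ we have $dD(V)=0$, so \eqref{eq:SVV} and \eqref{eq:gamma} give
\[
\lambda(t_\xi,\xi)\,(1-|\xi-c|^2)/\mu=\tilde h(V,V)\longrightarrow\gamma(p)\rho_0 .
\]
Substituting $t=t_\xi+\sqrt\mu\,s$ and using dominated convergence, we obtain
\[
\tau=\int_J\frac{\sqrt{S(V,V)}}{\Delta}\,dt
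=\int\frac{\sqrt{\lambda\,(1-|\xi-c|^2)/\mu}}{1+s^2\rho}\,ds
\longrightarrow\int_\R\frac{\sqrt{\gamma(p)\rho_0}}{1+s^2\rho_0}\,ds=\pi\sqrt{\gamma(p)} .
\]
This proves the claim, because $\tau$ does not depend on $\xi$.

If $b=0$, then $\kappa=0$ is a timelike geodesic on which $g=g^0$ by \eqref{eq:DS}, so $\tau=\pi$. If $b\geq1$, then $\{D=0\}$ meets $\{\kappa=0\}$. At such a point $S$ and $dD$ have their values for $\eps=0$, so $\gamma=1$ there and again $\tau=\pi$. Consequently $\gamma=1$ on all of $\{D=0\}$.

Thus $S+\frac14dD^2$ vanishes on the regular analytic hypersurface $\{D=0\}$ of $(t,\kappa,\eps)$-space, and it is divisible by $D$. For $\eps=0$ the quotient is $h^0$. By \eqref{eq:DS} we have $D\,(h-h^0)=O(\kappa^m)$. Since $D$ does not vanish identically on $\{\kappa=0\}$, analyticity gives $h-h^0=O(\kappa^m)$.
\end{proof}

\section{Wiedersehen Spacetimes}

\begin{thm}\label{thm:main}
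Let $n\geq2$, $m\geq1$ and $b\in\{0,1,2\}$. There is a family of globally hyperbolic metrics $g_\eps$ on $\R\times S^n$, analytic in the point and in $\eps$, with $g_0=g_E$, such that for all small $\eps\neq0$:
\begin{enumerate}
\item[(a)] The map $\psi$ is an isometry of $g_\eps$. Every light ray $\Gamma$ can be parametrized by $t\in\R$, and it then satisfies $\Gamma(t+\pi)=\psi(\Gamma(t))$.
\item[(b)] Two distinct light rays leaving a point $p$ do not meet before $\psi(p)$. In particular $g_\eps$ is wiedersehen.
\item[(c)] $g_\eps-g_E=O(\Omega_b^m)$.
\item[(d)] The metric $g_\eps$ is not conformally flat on any open set.
\end{enumerate}
\end{thm}

\begin{proof}
Consider the analytic hypersurface
\[
\mathcal X=\bigl\{(t,\kappa,y)\in\R\times(-5,5)\times\R^n\ \big|\ |y|^2=D(t,\kappa)\bigr\}
\]
with the tensor $\hat g=|dy|^2-h$. For $\eps=0$ it is the cylinder $z^2+|y|^2=1$ with the metric $-dt^2+dz^2+|dy|^2$. For small $\eps$, radial projection in the variables $(z,y)$ identifies $\mathcal X$ with $\R\times S^n$. We let $g_\eps$ be the tensor corresponding to $\hat g$. The map $(t,\kappa,y)\mapsto(t+\pi,-\kappa,-y)$ preserves $\hat g$ and corresponds to $\psi$. By periodicity $g_\eps$ tends uniformly to $g_E$. So it is Lorentzian, its causal cones lie inside those of $-2dt^2+g_{S^n}$, and the level sets of $t$ are spacelike Cauchy surfaces.

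We first prove (c). Write $D=1-z^2+\kappa^{m+1}E(t,\kappa)$, where $E$ is analytic and tends to $0$ with $\eps$. The point of $\mathcal X$ corresponding to $(t,x)$ has $(z,y)=Rx$, where
\[
R^2-1=\kappa^{m+1}E,\qquad \kappa=\Omega_b+(R-1)x_0 .
\]
Expanding the power gives $(R-1)(R+1-E_1)=\Omega_b^{m+1}E$ with $E_1$ analytic and small. Hence $R-1=O(\Omega_b^{m+1})$, and
\begin{equation}\label{eq:kappaOmega}
\kappa=\Omega_b\cdot(\text{a positive analytic function}).
\end{equation}
Together with $h-h^0=O(\kappa^m)$ this proves (c).

Call $\{y=0\}$ the \textit{axis}. Away from it write $y=\sqrt D\,\omega$ with $\omega\in S^{n-1}$. Then $|dy|^2=dD^2/(4D)+D\,g_{S^{n-1}}$, and Proposition \ref{prop:boundary} gives
\begin{equation}\label{eq:product}
\hat g=D\,(g+g_{S^{n-1}}).
\end{equation}
Now (d) follows from Proposition \ref{prop:curvature} and Remark \ref{rem:product}.

For (a), consider a light ray with a point off the axis at which $\omega$ has non-zero velocity. By \eqref{eq:product} it consists of a timelike geodesic of $\Sigma$, parametrized by proper time, and a unit-speed great circle of $S^{n-1}$. The former is the graph of some $\kappa_\xi$ with $\xi\in\D$. When $t$ increases by $\pi$, the coordinate $\kappa$ changes sign and the proper time increases by $\tau=\pi$, so $\omega$ changes sign too. This proves (a) for such rays. They are dense among all light rays, and $\Gamma(t)$ depends continuously on the initial data. So (a) holds for all rays. The same limit shows that every light ray projects to the graph of some $\kappa_\xi$ with $\xi\in\overline\D$.

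For (b), suppose that two light rays meet at times $t_1$ and $t_2$ with $0<t_2-t_1<\pi$. By Lemma \ref{lem:curves}(b) they have the same $\xi$. If $\xi\in\D$, their great circles meet at two points whose distance along both circles lies in $(0,\pi)$, so the rays coincide. If $\xi\in\partial\D$, then $\omega$ has zero velocity off the axis, by \eqref{eq:SVV} and \eqref{eq:product}. We saw in the proof of Proposition \ref{prop:boundary} that the graph of $\kappa_\xi$ meets $\{D=0\}$ at most once modulo $\pi$. So one of the two common points is off the axis. There both rays have the same velocity, and again they coincide.
\end{proof}

\begin{cor}\label{cor:infinity}
Let $n\geq2$, $m\geq1$ and $b\in\{0,1,2\}$. There is an analytic Lorentzian metric $g'$ on $U_b$ with the following properties.
\begin{enumerate}
\item[(a)] The metric $\Omega_b^2g'$ extends analytically across $\partial U_b$, and $\Omega_b^2g'-g_E=O(\Omega_b^m)$.
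\item[(b)] Every light ray of $g'$ runs from a point $p\in\partial U_b$ to $\psi(p)$. Its direction at $\psi(p)$ is the image under $d\psi$ of its direction at $p$, exactly as in the model spacetime.
\item[(c)] The metric $g'$ is not conformally flat on any open set. In particular it is not conformal to the model spacetime.
\end{enumerate}
\end{cor}

\begin{proof}
Take $g'=\Omega_b^{-2}g_\eps$ with $\eps\neq0$ small. Only (b) needs an argument. Let $\Gamma$ be a light ray of $g_\eps$ which meets $U_b$. By \eqref{eq:kappaOmega} it projects to the graph of some $\kappa_\xi$ with $\xi\neq0$, and the zeros of $\Omega_b$ along $\Gamma$ are the zeros of $\kappa_\xi$. By Lemma \ref{lem:curves}, applied with $\xi'=0$, these zeros exist and consecutive ones are exactly $\pi$ apart. Now use Theorem \ref{thm:main}(a).
\end{proof}

\begin{rem}
For $b=0$ and $m\geq2$ the conformal boundary is the standard cylinder $\R\times S^{n-1}$, and it is totally geodesic for $\Omega_0^2g'$. Since $m$ is arbitrary, no fall-off condition of finite order restores rigidity. Stationarity therefore cannot be dropped from the theorem of \cite{PW}. We impose no field equation and no energy condition in the interior.
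\end{rem}

\begin{cor}\label{cor:zollfrei}
For small $\eps\neq0$ the metrics $g_\eps$ descend to Zollfrei metrics on compactified Minkowski space $(\R\times S^n)/\psi$ which are not conformally flat.
\end{cor}

\begin{proof}
Parametrize light rays by $t$. By Theorem \ref{thm:main}(a), the resulting flow on the null directions of the quotient has period $\pi$. No orbit has a shorter period, since $t$ is well defined modulo $\pi$ on the quotient. So the flow is a free circle action. Theorem \ref{thm:main}(d) gives the last claim.
\end{proof}

\section{Conjectures on the Remaining Cases}

Our metrics agree with $g_E$ to a finite order along the conformal boundary, and they are invariant under $O(n)$. We expect the first restriction to be essential and the second not to be. We have not proved either of the following statements.

\begin{conjec}
Let $g$ be a smooth wiedersehen metric on $\R\times S^n$ with refocusing map $\psi$. If $g$ agrees with $g_E$ to infinite order along $\partial U_0$, then $g$ is conformally flat.
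\end{conjec}

\begin{conjec}
There are wiedersehen metrics on $\R\times S^2$, arbitrarily close to $g_E$, which have no non-zero conformal Killing field.
\end{conjec}

\appendix
\section*{Appendix}
\setcounter{thm}{0}
\renewcommand{\thesection}{A}

Here we give explicit metrics in which every light cone refocuses. The argument does not use Sections 4--6. It combines separation of variables with Abel's classical recovery of a potential well from its period function. Separable metrics with closed geodesics were studied in the Riemannian case by Kiyohara \cite{Kiyohara}.

Let $a:\R\to(0,\infty)$ be smooth and $\pi$-periodic with $\int_0^\pi a(s)\,ds=\pi$. The formula
\[
x=\frac1\pi\int_0^\pi\arctan\frac{w}{a(s)}\,ds
\]
defines an odd analytic diffeomorphism $w\mapsto x$ from $\R$ to $(-\frac\pi2,\frac\pi2)$. Let $w(x)$ be its inverse. In this appendix $x$ denotes the latitude on $S^n$.

\begin{thm}\label{thm:explicit}
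The metric
\[
g_a=-dt^2+dx^2+\frac{g_{S^{n-1}}}{w(x)^2+a(t)^2}
\]
extends to a smooth globally hyperbolic metric on $\R\times S^n$, and all its light rays through a point $p$ pass through $\psi(p)$. For $a\equiv1$ it is $g_E$. For $a=1+\eps\cos2t$ with $0<|\eps|<1$ it is not conformally flat.
\end{thm}

\begin{proof}
Near the pole $x=\frac\pi2$ put $u=1/w$. The distance to the pole is
\[
r=\tfrac\pi2-x=\frac1\pi\int_0^\pi\arctan(a(s)u)\,ds .
\]
This is an odd analytic function of $u$ with derivative $1$ at $0$. So the radius $u/\sqrt{1+a(t)^2u^2}$ of the spheres is a smooth odd function of $r$ with derivative $1$ at $0$, and $g_a$ is smooth at the pole. The other pole is symmetric. Thus $g_a$ is the sum of $-dt^2$ and a periodic family of metrics on $S^n$, and it is globally hyperbolic. For $a\equiv1$ we have $w=\tan x$, which gives $g_E$.

Consider a light ray with non-zero angular momentum, and scale the affine parameter $\lambda$ so that the angular momentum is $1$. The ray moves along a great circle of $S^{n-1}$ with angle $\phi$. Its Hamiltonian $\frac12(-p_t^2+p_x^2+w^2+a^2)$ separates, so for some constant $c\geq0$ we have
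\[
\dot t^2=c^2+a^2,\qquad \dot x^2=c^2-w^2,\qquad \dot\phi=w^2+a^2 .
\]
Rays with $c>0$ are dense, so by continuity it suffices to treat them. The coordinate $x$ oscillates in the even potential well $w^2$. We have $dx/dw=\frac1\pi\int_0^\pi a(s)(w^2+a(s)^2)^{-1}ds$, and for a constant $a>0$,
\[
\int_{-c}^c\frac{a\,dw}{(w^2+a^2)\sqrt{c^2-w^2}}=\frac{\pi}{\sqrt{a^2+c^2}},\qquad
\int_{-c}^c\frac{a\sqrt{c^2-w^2}}{w^2+a^2}\,dw=\pi\bigl(\sqrt{a^2+c^2}-a\bigr).
\]
By the first formula, the half-period of $x$ is $\int_0^\pi(a(s)^2+c^2)^{-1/2}ds$. This is exactly the increase of $\lambda$ during which $t$ increases by $\pi$. Hence $x(t+\pi)=-x(t)$. By the second formula, in the same interval $\phi$ increases by
\[
\int(\dot t^2-\dot x^2)\,d\lambda=\int_0^\pi\sqrt{a^2+c^2}\,ds-\int_0^\pi\bigl(\sqrt{a^2+c^2}-a\bigr)ds=\pi .
\]
So the ray passes through $\psi(p)$ whenever it passes through $p$.

Away from the poles, $g_a$ is conformal to the product of $S^{n-1}$ with the surface $\Lambda(dx^2-dt^2)$, where $\Lambda=w^2+a^2$. Along $x=0$ the curvature of this surface is
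\[
-\frac{(\partial_x^2-\partial_t^2)\log\Lambda}{2\Lambda}=\frac{aa''-a'^2-w'(0)^2}{a^4}.
\]
For $a=1+\eps\cos2t$ the numerator equals $-4(a-1)-4\eps^2-w'(0)^2$, so the curvature is not constant. By Remark \ref{rem:product}, $g_a$ is not conformally flat.
\end{proof}

\end{document}
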